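# Sharp Limit Laws and Minimum Partial Feedback in Heterogeneous Multicell OFDMA Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under best-M feedback, each of $K$ users reports its $M$ strongest of $N$ resource blocks. Huang and Rao established a Gumbel limit for the rate under cumulative distribution function (CDF) based scheduling, when $K$ grows, $N$ and $M$ are fixed, and the blocks fade independently. We give finite-size results that allow any continuous fading law and correlated blocks. For independent blocks, the distance to full feedback is determined up to absolute constants for all $K$, $N$ and $M$. For stationary channels with dependence index $\lambda\le M$, this distance vanishes as $K\to\infty$ if and only if $KM/N\to\infty$. In Gaussian models, $\lambda$ is the largest eigenvalue of the frequency correlation matrix. The least $M$ that limits the relative rate loss to $\varepsilon$ for every fading law is $N(1-\varepsilon^{1/K})+O(\lambda\ln(e/\varepsilon))$, and the order of the error term is optimal. Finally, no decentralized rule with $M$ reports per user improves the worst-case loss of best-M by more than a factor $e$.

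**Index Terms:** Partial feedback, heterogeneous networks, OFDMA, correlated fading, multiuser diversity, extreme value theory.

## I. Introduction

An OFDMA base station exploits multiuser diversity by giving each resource block to a user whose channel is unusually good there. This requires channel quality information (CQI), whose volume grows with the numbers of users and blocks. Best-M feedback limits the volume, and CDF-based scheduling [2], [3] shares the blocks fairly among users with different statistics. Since the cells of a heterogeneous network differ in load, each cell needs its own value of $M$.

Huang and Rao [1] analyzed this system for independent blocks. Their best-M limiting throughput distribution (LTD-M) theorem [1, Theorem 3], which extends a result of Song and Li [4], gives a Gumbel limit under von Mises conditions with $N$ and $M$ fixed. They also showed that best-1 feedback is asymptotically optimal, and used the limit to estimate the required $M$. Several issues remain. The limit has no error bound, and the rate of convergence is explicitly left open in [1]. The number of blocks may be comparable to the number of users, and physical blocks are correlated. It is also natural to ask whether another reporting rule could do better.

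The same authors obtained scaling laws for random beamforming with selective feedback through tail equivalence [5], and studied convergence to the limit law in multicell random beamforming [6]. The asymptotic throughput of best-M is also the subject of [7]. The value $N(1-\varepsilon^{1/K})$ arises as an approximation to the required $M$ in [8], [9], from treating the multiuser diversity gain as constant. Best-M has been analyzed for uniformly correlated blocks in [10], and rate adaptation for exponentially correlated blocks in [11]. For threshold feedback, Jin, Jung and Leung [12] bound the mean number of reports by the logarithm of the inverse no-report probability, and Samarasinghe, Inaltekin and Evans [13] prove optimality results under a constraint on mean feedback. Best-M instead imposes a hard limit on each user, which couples the blocks.

Our analysis reduces the system to one function of the joint law of a user's quantiles. Correlation is handled through the Gaussian Hölder inequality of Chen, Dafnis and Paouris [14]. The resulting Chernoff bound, with $N/\lambda$ effective samples, is analogous to the known bound for read-$\lambda$ families [15].

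The contributions are threefold:

1. Two-sided bounds at every system size (Theorems 2 and 3), which locate the minimum required feedback up to an additive term (Corollary 2).
2. A necessary and sufficient form of the LTD-M theorem for correlated blocks and arbitrary joint growth of $K$, $N$ and $M$ (Theorem 4 and Corollary 1), together with the decay of the rate loss (Theorem 5).
3. A converse for all decentralized feedback rules (Theorem 1).

Section II gives the model and Section III the general analysis. Sections IV and V contain the finite-size and asymptotic results. Section VI gives numerical values, and Section VII concludes.

## II. System Model

A cell has $K\ge2$ users and $N$ resource blocks. User $k$ has CQI $Z_{k,n}>0$ on block $n$. The CQI vectors of different users are independent. The entries of user $k$ share a continuous CDF $F_k$, and the rate $\log_2(1+Z_{k,n})$ has finite mean. Each user reports its $M<N$ largest entries, breaking ties uniformly at random. Full feedback is the case $M=N$.

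The main example is the multicell Rayleigh model

$$Z_{k,n}=\frac{\rho_k^{(0)}|H_{k,n}^{(0)}|^2}{1+\sum_{b=1}^{J_k}\rho_k^{(b)}|H_{k,n}^{(b)}|^2},\tag{1}$$

where the vectors $H_k^{(b)}\sim\mathcal{CN}(0,\Sigma_k^{(b)})$ are independent and each $\Sigma_k^{(b)}$ has unit diagonal. In [1], all these matrices are the identity.

A user's channel is *stationary* if its law is invariant under a transitive group of permutations of the blocks, such as the cyclic shifts. Stationarity is assumed unless stated otherwise. The channel has *dependence index* $\lambda\in[1,N]$ if, for every bounded measurable $f\ge0$,

$$\mathbb E\prod_{n=1}^N f(Z_{k,n})\le\big(\mathbb E f(Z_{k,1})^\lambda\big)^{N/\lambda}.\tag{2}$$

Independent blocks have index 1. By Hölder's inequality, every channel has index $N$.

**Lemma 1.** Let $Z_{k,n}=\Phi(\xi_n)$ for a measurable $\Phi$, where $\xi_1,\dots,\xi_N$ are jointly Gaussian standard vectors. Then (2) holds with $\lambda$ equal to the largest eigenvalue of their joint covariance matrix.

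*Proof:* By [14, Theorem 1(i)], if the joint covariance of centered jointly Gaussian vectors is at most $\mathrm{diag}(p_1\mathrm{Cov}\,\xi_1,\dots,p_N\mathrm{Cov}\,\xi_N)$ in the semidefinite order, then $\mathbb E\prod_n f_n(\xi_n)\le\prod_n(\mathbb Ef_n(\xi_n)^{p_n})^{1/p_n}$ for all measurable $f_n\ge0$. Take every $p_n=\lambda$. ∎

For (1), this gives $\lambda=\max_b\lambda_{\max}(\Sigma_k^{(b)})$. If each link is the $N$-point Fourier transform of independent Rayleigh taps, the channel is stationary and $\lambda$ is $N$ times the largest tap power.

A useful test case is the *repeated-block channel*, which consists of $\lambda$ copies of each of $N/\lambda$ independent, identically distributed CQI values. It is stationary with index $\lambda$. It arises in (1) from equal-power taps at the delays $0,\lambda,\dots,N-\lambda$.

## III. General Loss Analysis with CDF Scheduling and Best-M Feedback

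Fix a user and drop the index $k$. Put $p=M/N$, $T_n=1-F(Z_n)$ and $S(t)=\#\{n:T_n\le t\}$. Each $T_n$ is uniform on $[0,1]$, and small values are good. Define

$$h(t)=\frac{\mathbb E\min\{S(t),M\}}N,\qquad g(t)=t-h(t)=\frac{\mathbb E(S(t)-M)^+}N,\qquad \phi(t)=1-(1-t)^K.\tag{3}$$

Both $h$ and $g$ are nondecreasing, hence 1-Lipschitz. Also $pt\le h(t)\le t$ and $h(1)=p$.

By stationarity, $h(t)$ is the probability that a given block $n$ is reported and has $T_n\le t$. The scheduler of [1] transforms each report by the CDF of that user's reported CQI and selects the largest result. Equivalently, it gives block $n$ to the reporting user with the smallest $h_k(T_{k,n})$. An unreported block carries no data.

Let $R_M$ be zero with the outage probability $(1-p)^K$, and otherwise be distributed as the user's rate given that it is scheduled. Let $C(M)$ be $K$ times the user's mean rate per block. The sum rate is the average of $C(M)$ over the users, so a guarantee for every user also holds for the sum rate.

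**Lemma 2.** With $t(y)=\mathbb P(\log_2(1+Z_1)>y)$ for $y\ge0$,

$$\mathbb P(R_M>y)=\phi(h(t(y))),\qquad C(M)=\mathbb ER_M=\int_0^\infty\phi(h(t(y)))\,dy.\tag{4}$$

*Proof:* See Appendix A.

For full feedback, $h(t)=t$. We therefore define

$$D(t)=\phi(t)-\phi(h(t)),\qquad d=\sup_{0<t\le1}D(t),\qquad \Lambda=\sup_{0<t\le1}\frac{D(t)}{\phi(t)}.\tag{5}$$

Here $d$ is the Kolmogorov distance between $R_M$ and $R_N$. The number $\Lambda$ is the *worst-case relative loss*: it is the supremum of $1-C(M)/C(N)$ over all $F$, with the joint law of the $T_n$ held fixed. Indeed, (4) shows that $\Lambda$ is an upper bound. Conversely, place mass $t$ of the rate just above 1 and mass $1-t$ just above 0. The relative loss then approaches $D(t)/\phi(t)$.

Evaluation at $t=1$ and the concavity of $\phi$ give

$$(1-p)^K\le d\le\Lambda,\qquad K(1-t)^{K-1}g(t)\le D(t)\le K(1-h(t))^{K-1}g(t).\tag{6}$$

The next two lemmas turn bounds on $g$ into bounds on the loss. The first also covers non-stationary channels, for which we use the *maximum quantile scheduler* [3]. It selects the reporting user with the smallest $T_{k,n}$.

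**Lemma 3.** Suppose that $g(t)\le\mathbb E(t-B)^+$ on $[0,1]$ for a random variable $B\in[0,1]$. Then, for every $F$,

$$1-C(M)/C(N)\le\mathbb E(1-B)^K.$$

The same holds without stationarity under the maximum quantile scheduler.

**Lemma 4.** Let $\chi(t)=(1-t)^{1-K}-(1-t)$ and $0<\tau<1$. Suppose that, on $(0,\tau]$, a positive function $\bar g$ satisfies $g\le\bar g$ and $\bar g/\chi$ is nondecreasing. Then $\Lambda\le(1-\tau+\bar g(\tau))^K$.

*Proofs:* See Appendix A.

We now compare best-M with other rules, in a cell of statistically identical users. Under a *decentralized rule*, each user reports at most $M$ blocks, chosen from its own CQI vector and from shared or private randomness independent of the channels. The choice may differ between users and may depend on the channel law. Any scheduler is allowed, provided that it serves a user only on blocks that the user reported. Let $\Lambda^{\rm opt}$ be the supremum over $F$ of the infimum, over such rules, of the relative sum rate loss.

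**Theorem 1** (Optimality of Best-M)**.** Let $A=\sup_{0<t<1}Kg(t)/\chi(t)$. For every stationary channel and all $K$, $N$, $M$,

$$A\le\Lambda^{\rm opt}\le\Lambda\le eA,\tag{7}$$

$$\Lambda^{\rm opt}\ge\Lambda\left(1-\frac{(1+\ln(K/\Lambda))^2}{K}\right).\tag{8}$$

*Proof:* See Appendix A.

*Remark:* Best-M uses no knowledge of the fading law, yet it is within a factor $e$ of rules that do. By (8), the factor tends to 1 when $K\to\infty$ and $\ln(1/\Lambda)=o(\sqrt K)$.

## IV. Finite-Size Performance Analysis

### A. Independent Resource Blocks

Define

$$\Pi=\prod_{j=1}^M\frac{N-j}{N+K-j},\qquad \sigma^2=\sum_{j=1}^M\Big(\frac K{N+K-j}\Big)^2.\tag{9}$$

**Theorem 2** (Sharp Distance to Full Feedback)**.** For independent blocks and all $K\ge2$, $1\le M<N$,

$$\frac{\Pi}{9(1+\sigma)}\le d\le\Lambda\le\min\Big\{\Pi,\ \frac{7\,\Pi}{1+\sigma}\Big\}.\tag{10}$$

Moreover, $\Pi\le\big(1-\frac{M}{N+(K-1)/2}\big)^K$.

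*Proof:* See Appendix A.

*Remark:* For fixed $N$ and $M$, (10) gives $d=\Theta(K^{-M})$. The distance from the best-M rate to any limit law differs from the corresponding full-feedback distance by at most $d$. This identifies the contribution of partial feedback to the rate of convergence.

### B. Correlated Resource Blocks

**Theorem 3** (Loss under Correlation)**.** Let the channel have dependence index $\lambda$, and put $u=K\lambda/N$.

(a) If $M>2\lambda$, then

$$\Big(1-\frac MN\Big)^K\le\Lambda\le\Big(1-\frac{M-2\lambda}{N+K\lambda}\Big)^K.\tag{11}$$

(b) If $\delta=\frac u{\ln(1+u)}(1+u)^{-M/\lambda}$ is at most 1, the relative loss is at most $\delta\ln(e/\delta)$ for every $F$.

(c) Let $0<\varepsilon<1$ and $\alpha>0$. The relative loss is at most $\varepsilon$ for every $F$ whenever

$$M\ge(1+u+\alpha)\Big(\frac NK\ln\frac1\varepsilon+\lambda+\frac\lambda\alpha\Big).$$

Parts (b) and (c) also hold without stationarity under the maximum quantile scheduler.

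*Proof:* See Appendix A.

*Remark:* By Lemma 1, the theorem covers any CQI computed from jointly Gaussian fading on each block. This includes Rician fading, multiple antennas and any number of interferers.

## V. Asymptotic Performance Analysis

### A. The Type of Convergence

**Theorem 4** (Uniform LTD-M Theorem)**.** Let $K\to\infty$, with $N$, $M$ and the channel law varying arbitrarily. Suppose that the channel has dependence index $\lambda\le M$. Then

$$KM/N\to\infty\iff d\to0\iff\Lambda\to0.$$

The hypothesis $\lambda\le M$ is sharp: a repeated-block channel with $M<\lambda$ has $d\ge(1-M/\lambda)/e$ for all $K$ and $N$.

*Proof:* See Appendix B.

Now fix $F$. For $s>1$, let $a_s=\inf\{y:t(y)\le1/s\}$ and $b_s=a_{es}-a_s$. The unscheduled rate lies in the Gumbel domain of attraction exactly when

$$K\,t(a_K+b_Kx)\to e^{-x}\quad\text{for every }x\in\mathbb R.\tag{12}$$

**Corollary 1.** Let $F$ be fixed, in the setting of Theorem 4.

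(a) $(R_M-a_K)/b_K$ converges to the standard Gumbel law if and only if (12) holds and $KM/N\to\infty$. Condition (12) holds whenever $F$ lies in the Fréchet or Gumbel domain of attraction.

(b) Suppose that the blocks are independent, (12) holds, $KM/N\to\mu\in(0,\infty)$ and $M\to m\in\{1,2,\dots,\infty\}$. Then

$$\mathbb P\Big(\frac{R_M-a_K}{b_K}\le x\Big)\to\exp\big(-\mathbb E\min\{e^{-x},\mu\Gamma_m\}\big),\tag{13}$$

where $\Gamma_m$ is the average of $m$ independent standard exponential variables and $\Gamma_\infty=1$. This limit puts mass $e^{-\mu}$ at $-\infty$.

*Proof:* See Appendix B.

*Remark:* For independent blocks with $N$ and $M$ fixed, $h(t)\sim t$ as $t\to0$. The reported CQI has tail $h(1-F)/p\sim(1-F)/p$, so it has the same domain of attraction as $F$ (compare [1, Theorem 2] and [5]). The hypotheses of the LTD-M theorem therefore imply those of part (a), which needs no density and allows $N$ and $M$ to grow.

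### B. Asymptotic Rate Loss

**Theorem 5.** Fix $N$, $M$ and the channel law. Let $K\to\infty$ and put $\Delta_K=C(N)-C(M)$.

(a) For independent blocks satisfying (12),

$$\Delta_K\sim\frac{M!}{M+1}\binom{N-1}M\frac{b_K}{K^M}.\tag{14}$$

(b) For model (1) with circulant correlation matrices, $\Delta_K=K^{1-\gamma_M+o(1)}$. Here, with $\Sigma=\Sigma^{(0)}$,

$$\gamma_M=\min\big\{\|w\|^2:\ w\in\mathbb C^N,\ |(\Sigma^{1/2}w)_n|\ge1\text{ for at least }M+1\text{ indices }n\big\}.\tag{15}$$

In a cell of identical users, the sum rate loss of every decentralized rule is at least $(1-o(1))\Delta_K$ in case (a), and at least $K^{1-\gamma_M-o(1)}$ in case (b).

*Proof:* See Appendix B.

*Remark:* In model (1), $b_K\sim\log_2e/\ln K$. With independent blocks, best-1 feedback therefore loses $(1+o(1))(N-1)\log_2e/(2K\ln K)$ bits, which quantifies [1, Corollary 5].

For the uniform correlation $\varrho\in[0,1]$ of [10], any $M+1$ blocks have top eigenvalue $1+M\varrho$, with a constant eigenvector. Hence $\gamma_M=(M+1)/(1+M\varrho)$, and the loss exponent falls from $M$ to $M(1-\varrho)/(1+M\varrho)$.

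### C. Determining the Minimum Required Partial Feedback

For a target $C(M)/C(N)\ge1-\varepsilon$ with $0<\varepsilon<1$, let $M^*$ be the least $M\le N$ with $\Lambda\le\varepsilon$. Put $M_0=N(1-\varepsilon^{1/K})$.

**Corollary 2.** For all $K$, $N$ and $\varepsilon$,

$$M_0\le M^*\le\Big\lceil M_0+\tfrac12\ln\tfrac1\varepsilon\Big\rceil\qquad\text{for independent blocks},\tag{16}$$

$$M_0\le M^*\le\Big\lceil M_0+\lambda\big(2+\ln\tfrac1\varepsilon\big)\Big\rceil\qquad\text{for dependence index }\lambda.\tag{17}$$

These bounds are sharp in the following senses.

(i) If $M<M_0$, the target is missed in model (1) for all sufficiently large $\rho^{(0)}$.

(ii) The order $\lambda\ln(1/\varepsilon)$ of the additive term cannot be reduced as $\varepsilon\to0$.

(iii) For fixed $\varepsilon$ and $K\to\infty$, achieving $\Lambda^{\rm opt}\le\varepsilon$ requires $KM\ge(1-o(1))N\ln(1/\varepsilon)$.

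*Proof:* See Appendix B.

*Remark:* When $u=K\lambda/N$ is small and $K$ is large, the total feedback $KM^*$ is close to $N\ln(1/\varepsilon)$. This is consistent with the nearly constant total observed numerically in [1]. Without stationarity, Theorem 3(c) with $\alpha=\sqrt u$ shows that $(1+o(1))N\ln(1/\varepsilon)$ reports still suffice as $u\to0$.

## VI. Numerical Results

Table I evaluates the bounds for $N=16$ independent blocks, the setting of [1]. Each entry runs from $\lceil M_0\rceil$ to the least $M$ with $\Pi\le\varepsilon$, and so contains $M^*$. The upper value meets the target for every user and every fading law.

**Table I. Ranges containing $M^*$ for $N=16$**

| Target | $K=5$ | $K=10$ | $K=20$ | $K=50$ |
|---|---|---|---|---|
| 90% of the full-feedback rate | 6–7 | 4–5 | 2–3 | 1–2 |
| 99% of the full-feedback rate | 10–11 | 6–8 | 4–5 | 2–4 |

For a correlated example, take $N=1024$ with 256 equal-power taps on each link, so that $\lambda=4$. With $K=10$ and $\varepsilon=0.1$, (17) gives $211\le M^*\le228$.

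## VII. Conclusion

Once $M$ reaches the dependence index, best-M feedback reproduces the full-feedback rate distribution exactly when the mean number of reports per block diverges. A prescribed fraction of the rate is guaranteed by an explicit $M$ that depends only on $K$, $N$, the target and the index. Other decentralized rules improve the worst-case loss by at most a factor $e$.

The absolute constants in (10) and (17) have not been optimized. The additive bound (17) is proved only for stationary channels, and without stationarity we obtain the weaker guarantees in Theorem 3(b) and (c). Schedulers that infer the quality of unreported blocks, as in [11], lie outside the converse.

## Appendix A

*Proof of Lemma 2:* Fix a block $n$. Set $V_k=h_k(T_{k,n})$ if user $k$ reports it, and $V_k=1$ otherwise. Given a report, $T_{k,n}$ has the continuous CDF $h_k/p$. Hence $\mathbb P(V_k\le v)=v$ for $0\le v\le p$, and the $V_k$ are independent. It follows that

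$$\mathbb P(k\text{ is scheduled on }n,\ T_{k,n}\le t)=\int_0^{h_k(t)}(1-v)^{K-1}dv=\frac{\phi(h_k(t))}K.$$

At $t=1$ this equals $\phi(p)/K$, and $\phi(p)$ is the probability of no outage. Taking $t=t(y)$ and integrating over $y$ gives (4). ∎

*Proof of Lemma 3:* In both settings,

$$C(M)\ge\int_0^\infty\!\int_0^{t(y)}\phi'(v)\,dh(v)\,dy.$$

In the stationary setting, this follows from (4) and $\phi'(h(v))\ge\phi'(v)$. Under the maximum quantile scheduler, a user that reports $T_n=v$ is served whenever all other users have larger values. This event has probability $(1-v)^{K-1}=\phi'(v)/K$, and $h$ is the average over $n$ of $\mathbb P(n\text{ reported},\,T_n\le\cdot)$.

Since $C(N)=\int\phi(t(y))\,dy$, it suffices to bound

$$\int_0^t\phi'\,dg=\phi'(t)g(t)+\int_0^t|\phi''|\,g\,dv.$$

The right side is increasing in $g$. Replacing $g(v)$ by $\mathbb E(v-B)^+$ bounds it by $\phi(t)-\mathbb E\min\{\phi(t),\phi(B)\}$. As $\min\{a,b\}\ge ab$ on $[0,1]^2$, this is at most $\phi(t)\,\mathbb E(1-B)^K$. ∎

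*Proof of Lemma 4:* Write $\ell=D/\phi$ and $Q=(1-\tau+\bar g(\tau))^K$. We may assume $Q\le1$. For $t\ge\tau$,

$$\ell(t)\le1-\phi(h(t))=(1-h(t))^K\le(1-h(\tau))^K\le Q.\tag{18}$$

For $t\le\tau$, put $z=(1-t)^{-K}-1$ and $v=\bar g/(1-t)=z\bar g/\chi$. Then

$$\ell(t)\le\frac{(1+v)^K-1}{z}=\frac{(1+v)^K-1}v\cdot\frac{\bar g}\chi.$$

Both factors are nondecreasing in $t$. At $t=\tau$, their product is $(Q-(1-\tau)^K)/(1-(1-\tau)^K)\le Q$. ∎

*Proof of Theorem 1:* Take a decentralized rule and condition on the shared randomness. Fix $t\in(0,1)$. Let $x_{k,n}$ be the probability that user $k$ reports block $n$ and $T_{k,n}\le t$. Then $0\le x_{k,n}\le t$ and $\sum_nx_{k,n}\le Nh(t)$. The mean fraction of blocks with no such report is

$$P_0=\frac1N\sum_n\prod_k(1-x_{k,n}).$$

Expanding $\prod_k\big((1-t)+(t-x_{k,n})\big)$ and keeping the first two orders gives

$$P_0\ge(1-t)^K+K(1-t)^{K-1}g(t).$$

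Alternatively, $1-x\ge(1-t)^{x/t}$ on $[0,t]$, so Jensen's inequality gives

$$P_0\ge(1-t)^{Kh(t)/t}\ge(1-t)^Ke^{Kg(t)}.$$

A block can carry a rate above $y$ only if it has a report with $T_{k,n}\le t(y)$. Every rule therefore loses at least

$$\int_0^\infty\underline D(t(y))\,dy,\qquad \underline D(t)=\max\big\{K(1-t)^{K-1}g(t),\ (1-t)^K(e^{Kg(t)}-1)\big\}.\tag{19}$$

The nearly two-point laws used after (5) now give $\Lambda^{\rm opt}\ge\sup\underline D/\phi$. Since $(1-t)^{K-1}/\phi=1/\chi$, this is at least $A$. Also $\Lambda^{\rm opt}\le\Lambda$, because best-M is a decentralized rule.

Next, $A>0$ because $g(t)\ge t-p$. If $A=1$, the last inequality of (7) is trivial. Otherwise apply Lemma 4 with $\bar g=A\chi/K$ and $(1-\tau)^K=A$. This gives $\Lambda\le A(1+(1-A)/K)^K\le eA$.

For (8), note that $D(t)\le(1-t)^K(e^{Kg/(1-t)}-1)$. For $0<a\le b$ we have $(e^a-1)/(e^b-1)\ge(a/b)e^{a-b}$, since $(1-e^{-a})/a$ is decreasing. Together with $g(t)\le t$, this gives

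$$\underline D(t)\ge(1-t)e^{-Kgt/(1-t)}D(t)\ge(1-t-Kt^2)D(t).$$

Put $w=\ln(K/\Lambda)$ and $\tau=w/K$. We may assume $(1+w)^2<K$. For $t\ge\tau$, the argument of (18) gives

$$\ell(t)\le(1-h(\tau))^K=D(\tau)+(1-\tau)^K\le\ell(\tau)+\Lambda/K.$$

Thus $\sup_{t\le\tau}\ell(t)\ge\Lambda(1-1/K)$, and

$$\Lambda^{\rm opt}\ge\Big(1-\frac{w+w^2}K\Big)\Big(1-\frac1K\Big)\Lambda.$$

This implies (8). ∎

*Proof of Theorem 2:* Let $B$ be the $M$th smallest of $T_2,\dots,T_N$, so that $B\sim\mathrm{Beta}(M,N-M)$. Block 1 is reported exactly when $T_1<B$. Hence

$$h(t)=\mathbb E\min\{t,B\},\qquad g(t)=\mathbb E(t-B)^+.\tag{20}$$

The Beta moment formula gives

$$\mathbb E(1-B)^K=\prod_{i=0}^{K-1}\Big(1-\frac M{N+i}\Big)=\Pi.$$

Lemma 3 yields $\Lambda\le\Pi$. The stated bound on $\Pi$ follows from the concavity of $x\mapsto\ln(1-M/x)$.

Put $W=-K\ln(1-B)$. By Rényi's representation of exponential order statistics, $W$ is distributed as $\sum_{j=1}^MKE_j/(N-j)$, with independent standard exponentials $E_j$. Let $\tilde{\mathbb P}$ have density $e^{-W}/\Pi$ with respect to $\mathbb P$. Under $\tilde{\mathbb P}$, the variable $W$ is distributed as $\sum_jKE_j/(N+K-j)$. It has variance $\sigma^2$ and a log-concave density.

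Set $w=-K\ln(1-t)$, and let $\psi(x)=K(e^{x/K}-1)e^{-x}$ for $x>0$ and $\psi(x)=0$ otherwise. Since $K(1-t)^{K-1}(t-B)^+=e^{-W}\psi(w-W)$,

$$K(1-t)^{K-1}g(t)=\Pi\,\tilde{\mathbb E}\psi(w-W).\tag{21}$$

For the lower bound, integrate the expectation in (21) over $w\in[\tilde{\mathbb E}W-2\sigma,\ \tilde{\mathbb E}W+2\sigma+2]$. It vanishes for $w\le0$. By Chebyshev's inequality and $\psi(x)\ge xe^{-x}$ for $x>0$, the integral is at least

$$\frac34\int_0^2xe^{-x}dx=\frac34(1-3e^{-2})>\frac49.$$

Some $w>0$ therefore gives an expectation of at least $1/(9(1+\sigma))$. By (6) and (21), the lower bound in (10) follows.

For the upper bound, a log-concave density of variance $\sigma^2$ is at most $1/\sigma$ [16, Lemma 5.5]. Since $W\ge0$,

$$\tilde{\mathbb E}\psi(w-W)\le\frac1\sigma\int_0^w\psi=\frac K\sigma\Big[\frac{1-e^{-w(1-1/K)}}{1-1/K}-(1-e^{-w})\Big]\le\frac K{K-1}\cdot\frac{\phi(t)}\sigma.$$

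Thus $A\le2\Pi/\sigma$, and (7) gives $\Lambda\le2e\Pi/\sigma$. Finally, $\min\{1,2e/\sigma\}\le(1+2e)/(1+\sigma)<7/(1+\sigma)$. ∎

*Proof of Theorem 3:* Put $L=N/\lambda$. For $\beta>0$, let $s=\ln(1+\beta)$ and $\theta=Ls$. Apply (2) with $f=e^{s/\lambda}$ where $1-F\le t$, and $f=1$ elsewhere. This gives $\mathbb Ee^{\theta S(t)/N}\le(1+\beta t)^L$. Consequently, if $c>0$ satisfies

$$(x-p)^+\le c(e^{\theta x}-1)\quad\text{for all }x\ge0,\tag{22}$$

then

$$g(t)\le c\big[(1+\beta t)^L-1\big].\tag{23}$$

*Parts (b) and (c).* By convexity of the exponential, $c=e^{-\theta p}/\theta$ satisfies (22). Put $\kappa=L\beta$ and define $v_0$ by $e^{-\kappa v_0}=c\kappa$. Since $1\le\kappa/\theta\le1+\beta$,

$$\frac p{1+\beta}-\frac1L\le v_0\le p.$$

Let $B=(v_0-E/\kappa)^+$, with $E$ standard exponential. For $v\ge0$, its CDF is $\min\{1,c\kappa e^{\kappa v}\}$. For $t\le v_0$, (23) gives $g(t)\le c(e^{\kappa t}-1)=\mathbb E(t-B)^+$. For larger $t$, the inequality $g(t)\le\mathbb E(t-B)^+$ persists because $g$ is 1-Lipschitz. By Lemma 3, the relative loss is at most $\mathbb Ee^{-KB}$.

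For (b), take $\beta=u$. Then $\kappa=K$ and $c\kappa=\delta$, so

$$\mathbb Ee^{-KB}=\mathbb E\min\{1,\delta e^E\}=\delta\ln(e/\delta).$$

For (c), take $\beta=u+\alpha$, so that $\kappa=K+\alpha L$. The hypothesis gives $Kv_0\ge\ln(1/\varepsilon)+K/(\alpha L)$. Hence

$$\mathbb Ee^{-KB}\le e^{-Kv_0}\,\mathbb Ee^{KE/\kappa}=e^{-Kv_0}\Big(1+\frac K{\alpha L}\Big)\le\varepsilon.$$

*Part (a).* The lower bound is in (6). Put $q=(M-2\lambda)/(N+K\lambda)$, so that

$$p=q+\frac{Kq+2}L.\tag{24}$$

Since $p<1$, we have $L>2$ and $q<(L-2)/(L+K)$. Therefore

$$t_1:=\frac{Kq+1}{K+1}<\frac{L-1+1/(K+1)}{L+K}\le\frac{L-1}{L-1+K}.$$

For $\tau\in[0,t_1]$, define the positive numbers

$$\beta=\frac K{(L-1)(1-\tau)-K\tau},\qquad c=\frac1{L\beta(1+\beta\tau)^{L-1}},$$

and let $\bar g_\tau(t)=c[(1+\beta t)^L-1]$. These choices give

$$\frac{(L-1)\beta}{1+\beta\tau}=\frac K{1-\tau},\qquad \bar g_\tau(\tau)=\frac{1+\beta\tau}{L\beta}-c\le\frac{1-\tau}K.\tag{25}$$

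The continuous function $\tau-\bar g_\tau(\tau)$ is zero at $\tau=0$. At $t_1$ it is at least $t_1-(1-t_1)/K=q$. Fix $\tau\in(0,t_1]$ with $\tau-\bar g_\tau(\tau)=q$.

We verify (22) for this choice. It suffices to show $P\le p$, where

$$P:=\sup_{x\in\mathbb R}\big[x-c(e^{\theta x}-1)\big]=\frac1\theta\Big(\ln\frac1{c\theta}-1\Big)+c.$$

Substituting $c$ and $q=\tau-(1+\beta\tau)/(L\beta)+c$ gives

$$L(P-q)=\Big[\frac{\ln(\beta/s)}s-\frac1s+\frac1\beta\Big]+(L-1)\Big[\frac{\ln(1+\beta\tau)}s-\tau\Big].$$

The first bracket is at most 1, because $s\le\beta\le se^s$. The function $s\mapsto\ln(1+\tau(e^s-1))$ is convex and vanishes at 0, so its value divided by $s$ is at most its derivative. By (25),

$$\frac{\ln(1+\beta\tau)}s\le\frac{\tau(1+\beta)}{1+\beta\tau}=\tau+\frac{K\tau}{L-1}.$$

Thus $L(P-q)\le1+K\tau\le2+Kq$, and (24) gives $P\le p$. By (23), $g\le\bar g_\tau$.

It remains to check the monotonicity in Lemma 4. By (25), the logarithmic derivative of $(1-t)^K\bar g_\tau'(t)$ satisfies

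$$\frac{(L-1)\beta}{1+\beta t}-\frac K{1-t}\ge0\qquad(0\le t\le\tau).$$

Meanwhile $(1-t)^K\chi'(t)=K-1+(1-t)^K$ is decreasing. So $\bar g_\tau'/\chi'$ is nondecreasing on $[0,\tau]$. Since $\bar g_\tau(0)=\chi(0)=0$, the ratio $\bar g_\tau/\chi$ is nondecreasing as well. Lemma 4 gives $\Lambda\le(1-q)^K$. ∎

## Appendix B

*Proof of Theorem 4:* By (6), $\Lambda\to0$ implies $d\to0$, which implies $(1-p)^K\to0$. As $K\to\infty$, this forces $Kp\to\infty$.

Conversely, suppose $Kp\to\infty$. Put $m=M/\lambda\ge1$, so that $mu=Kp$. Along a subsequence with $u\to\infty$, we have $\delta\le1/\ln(1+u)\to0$. Along a subsequence with $u$ bounded, $\delta\le(1+u)/(1+mu)\to0$. Hence $\delta\to0$, and Theorem 3(b) gives $\Lambda\to0$.

For the repeated-block channel with $M<\lambda$,

$$h(t)=\frac MN\,\mathbb P(S(t)>0)\le\frac M\lambda\,t.$$

Apply (6) at $t=1/K$ and use $(1-1/K)^{K-1}\ge1/e$. ∎

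*Proof of Corollary 1:* (a) By (4), condition (12) is equivalent to the Gumbel limit for $R_N$. If also $Kp\to\infty$, Theorem 4 transfers that limit to $R_M$. Conversely, a continuous limit for $R_M$ forces its atom $(1-p)^K$ to vanish. Then $Kp\to\infty$ and $d\to0$, so $R_N$ has the same limit and (12) holds.

By de Haan's characterization [17, Theorem 1.1.6], condition (12) is equivalent to

$$(a_{sx}-a_s)/b_s\to\ln x\qquad(s\to\infty,\ x>0).\tag{26}$$

Let $U(s)=F^{-1}(1-1/s)$, so that $a_s=\log_2(1+U(s))$. We use two standard facts [17, Section 1.2].

- In the Fréchet domain, $U(s)\to\infty$ and $U(sx)/U(s)\to x^\xi$ for some $\xi>0$. Hence $a_{sx}-a_s\to\xi\log_2x$.
- In the Gumbel domain, $(U(sx)-U(s))/r(s)\to\ln x$ for a positive function $r(s)=o(U(s))$. Hence $a_{sx}-a_s=(\log_2x+o(1))\,r(s)/(1+U(s))$.

Both cases give (26).

(b) Put $t_K=t(a_K+b_Kx)$. By (4) and (20), the probability in (13) is

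$$\Big(1-\frac1K\,\mathbb E\min\{Kt_K,KB\}\Big)^K.$$

If $m<\infty$, then $N\to\infty$ and $B/p$ converges in law to $\Gamma_m$. If $m=\infty$, the same holds because $B/p$ has mean 1 and variance at most $1/M$. Since $Kt_K\to e^{-x}$ and $Kp\to\mu$, bounded convergence gives (13). ∎

*Proof of Theorem 5:* By (4), $\Delta_K=\int_0^\infty D(t(y))\,dy$. By (6) and (19), both $\Delta_K$ and the loss of every decentralized rule are at least

$$\underline\Delta_K=\int_0^\infty K(1-t(y))^{K-1}g(t(y))\,dy.$$

We prove each asymptotic statement for both $\Delta_K$ and $\underline\Delta_K$. From (6) and $h(t)\ge pt$,

$$D(t)\le Kg(t)e^{-pKt/2}.\tag{27}$$

(a) By (20), $g'(t)=\mathbb P(B\le t)$. This is at most $\binom{N-1}Mt^M$, and asymptotic to it as $t\to0$. Hence $g(t)\le c_0t^{M+1}$ and $g(t)\sim c_0t^{M+1}$, where $c_0=\binom{N-1}M/(M+1)$.

Substitute $y=a_K+b_Kx$. By (6) and (12), $K^M$ times either integrand tends to

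$$c_0e^{-(M+1)x}\exp(-e^{-x}),$$

whose integral over $\mathbb R$ is $c_0M!$. It remains to justify passing to the limit.

For an integer $j$ with $Ke^j>1$, the set $I_j=\{y:e^{-j-1}<Kt(y)\le e^{-j}\}$ is an interval of length $b_{Ke^j}$. By (26), $b_s$ is slowly varying. So there is $s_0>1$ such that $b_{Ke^j}\le e^{|j|/2}b_K$ whenever $K\ge s_0$ and $Ke^j\ge s_0$. By (27), such an interval contributes at most

$$c_0\,e^{|j|/2}e^{-(M+1)j}\exp(-pe^{-j-1}/2)$$

to $K^M\Delta_K/b_K$. This bound is summable over $j\in\mathbb Z$ and does not depend on $K$. On any finite union of the $I_j$, the rescaled integrands are bounded and, by (26), $x$ stays in a bounded range.

The remaining values of $y$ lie in $[0,a_{es_0}]$, where $t(y)\ge1/(es_0)$. Their contribution is exponentially small in $K$, whereas $b_K\ge1/K$ for large $K$. This proves (14) for both integrals.

(b) Write $\rho=\rho^{(0)}$ and $\gamma=\gamma_M$. Averaging over the interferers in (1) gives

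$$1-F(x)=e^{-x/\rho}\prod_b\big(1+x\rho^{(b)}/\rho\big)^{-1}.$$

The hazard rate of $F$ tends to $1/\rho$, so $b_K\sim\log_2e/\ln K$. Also $\int t(y)^\zeta dy<\infty$ for every $\zeta>0$.

We first show that $g(t)=t^{\gamma+o(1)}$ as $t\to0$. Let $t=1-F(x)$ and write $H^{(0)}=\Sigma^{1/2}w$ with $w\sim\mathcal{CN}(0,I)$. The event $S(t)>M$ forces $\|w\|^2\ge\gamma x/\rho$, which has probability $t^{\gamma+o(1)}$.

For the reverse bound, fix $\zeta>0$ and a minimizer $w_*$ in (15). With a fixed positive probability, the interference sum in (1) is at most $\zeta$ on every block. Independently, $w$ lies within distance 1 of $\sqrt{(1+2\zeta)x/\rho}\,w_*$ with probability $t^{(1+2\zeta)\gamma+o(1)}$. The rows of $\Sigma^{1/2}$ have unit norm, so for large $x$ these two events imply $S(t)>M$. Letting $\zeta\to0$ gives $\mathbb P(S(t)>M)=t^{\gamma+o(1)}$. The claim follows from

$$\mathbb P(S(t)>M)/N\le g(t)\le\mathbb P(S(t)>M).$$

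Integrating over $I_0$ gives $\underline\Delta_K\ge b_Kg(1/(eK))K/e=K^{1-\gamma-o(1)}$. For small $\zeta>0$, we have $g(t)\le c_\zeta t^{\gamma-\zeta}$ on $[0,1]$. Then (27) gives

$$\Delta_K\le c_\zeta K^{1-\gamma+2\zeta}\,\sup_{v>0}\big(v^{\gamma-2\zeta}e^{-pv/2}\big)\int_0^\infty t(y)^\zeta dy.$$

Since $\zeta$ is arbitrary, the result follows. ∎

*Proof of Corollary 2:* The lower bounds follow from $(1-p)^K\le\Lambda$. Put $q=1-\varepsilon^{1/K}$, so that $M_0=Nq$ and $Kq\le\ln(1/\varepsilon)$. By Theorem 2, $M\ge(N+(K-1)/2)q$ suffices for independent blocks. By (11), $M\ge(N+K\lambda)q+2\lambda$ suffices for index $\lambda$. If either value exceeds $N-1$, full feedback gives the bound. This proves (16) and (17).

(i) Changing $\rho^{(0)}$ in (1) does not change the $T_n$. As $\rho^{(0)}\to\infty$, the rate divided by $\log_2\rho^{(0)}$ tends to 1 in mean. Hence $C(M)/C(N)\to\phi(p)$, which is below $1-\varepsilon$ when $M<M_0$.

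(ii) Take the repeated-block channel with $N=K\lambda$ and $M=m\lambda$. Its function $h$ is that of $K$ independent blocks with $m$ reports. As $K\to\infty$, the quantities in (9) for that system tend to $\Pi=2^{-m}$ and $\sigma=\sqrt m/2$. Since $\Lambda$ is nonincreasing in $M$, (10) gives

$$\liminf_{K\to\infty}M^*\ge(1-o(1))\,\lambda\log_2(1/\varepsilon)\qquad(\varepsilon\to0).$$

On the other hand, $M_0\le\lambda\ln(1/\varepsilon)$. The difference is at least $(\log_2e-1-o(1))\lambda\ln(1/\varepsilon)$.

(iii) Suppose $\Lambda^{\rm opt}\le\varepsilon$. Either $\Lambda\le\varepsilon$, or (8) gives

$$\Lambda\Big(1-\frac{(1+\ln(K/\varepsilon))^2}K\Big)\le\varepsilon.$$

In both cases $(1-p)^K\le\Lambda\le(1+o(1))\varepsilon$. Hence $Kp\ge(1-o(1))\ln(1/\varepsilon)$. ∎
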